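\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ga}{\mathbb{G}}
\newcommand{\w}{\mathcal{W}}
\newcommand{\wone}{\mathsf{Weil}_1}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\Inv}{\mathsf{Inv}}
\newcommand{\Gpd}{\mathsf{Gpd}}
\newcommand{\Pair}{\mathsf{Pair}}
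\newcommand{\ox}{\otimes}
\newcommand{\x}{\times}
\newcommand{\ep}{\varepsilon}
\newcommand{\br}{\,|\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mh}{\mathsf{h}}
\newcommand{\mk}{\mathsf{k}}
\newcommand{\mH}{\mathsf{H}}
\newcommand{\mK}{\mathsf{K}}

\title{Lie's second and third theorems for the Lie realization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
MacAdam's Lie realization is a left adjoint to the Lie functor from groupoids to involution algebroids in Weil spaces. We settle whether it is fully faithful, as the Cartan--Lie theorem would suggest.

It is fully faithful on all involution algebroids with negatives whose projection is a submersion, and it identifies them with a category of formal groupoids. No connection is needed, nor any assumption on the base, the rank or the characteristic. This gives an integration theorem for every small tangent category. On arbitrary involution algebroids the realization is neither full nor faithful. The counterexamples have negatives and are defined over $\Q$, and they show that no first-order sentence characterizes integrability.
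\end{abstract}

\section*{Introduction}

Lie's second and third theorems say that a Lie algebra, and the morphisms out of it, can be recovered from a group built from it. In categorical terms, the Lie functor has a left adjoint whose unit is invertible. For Lie algebroids the third theorem fails \citep{AM}. \citet{CF} located the obstructions by studying the groupoid of algebroid paths modulo homotopy, which also appears in \citet{CaF} and \citet{Severa}. These obstructions are global. Local integration is possible even for first-order Banach--Lie algebroids \citep{Shaltut}, and in characteristic zero a locally free Lie algebroid integrates to a formal groupoid \citep[Appendix]{Kapranov}. For a Lie algebra over any commutative ring, \citet{Didry} used formulas of \citet{Bertram} to construct its higher tangent groups. In synthetic differential geometry, \citet{Nishimura} constructs jet groups of low order, and \citet{Burke} proves a second theorem whose starting point is an infinitesimal groupoid.

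A tangent category \citep{Rosicky,CC} provides a tangent bundle, but no scalars, charts or solutions of differential equations. Groupoids can nevertheless be differentiated there \citep{BM,AB,Lanfranchi}. Less is known about integration: \citet{BM} leave it for future work, and \citet{Lanfranchi} treats the existence of a left adjoint as an extra property of the category. The principal result is the \emph{Lie realization} of \citet{MacAdam}. In the category $\w$ of Weil spaces, the functor $\Lie:\Gpd(\w)\to\Inv(\w)$ from groupoids to involution algebroids has a left adjoint $|-|$, which preserves products and base spaces. This adjunction is proposed as a generalization of the Cartan--Lie theorem, but its unit
\[
\eta_A:A\to\Lie|A|
\]
is not computed. In particular it is left open whether $A$ is \emph{integrable}, meaning isomorphic to $\Lie(G)$ for some groupoid $G$ in $\w$.

This paper proves the missing half of the Cartan--Lie theorem under a geometric hypothesis, and disproves it in general. Call an involution algebroid $A\to M$ \emph{submersive} if $TA\to A\x_M TM$ is surjective, and \emph{smooth} if in addition its fibres have negatives. The base $M$ may be singular and need not have negatives, and the fibres may have torsion.

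\begin{maintheorem}[The Lie Correspondence]\label{thm:A}
Let $A$ be an involution algebroid in $\w$.
\begin{enumerate}[(i)]
\item If $A$ is smooth, then $\eta_A$ is an isomorphism. Thus the Lie realization is fully faithful on smooth algebroids.
\item The adjunction restricts to an equivalence between smooth algebroids and smooth formal groupoids (Definition \ref{def:formal}).
\item If $A$ is submersive and its base has negatives, the following are equivalent: $\eta_A$ is an isomorphism; $A$ is integrable; $A$ has negatives.
\end{enumerate}
\end{maintheorem}

Through the embedding theorem of \citet{Garner}, this yields an integration theorem for any small tangent category (Corollary \ref{cor:tangent}), which covers all Lie algebroids. Submersivity cannot be dropped.

\begin{maintheorem}[The Failure of the Cartan--Lie Theorem]\label{thm:B}
Each of the following occurs for an involution algebroid $A$ in $\w$ whose fibres are rational vector spaces and whose base has negatives.
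\begin{enumerate}[(i)]
\item The unit $\eta_A$ is injective, but $A$ is not integrable.
\item The algebroid $A$ is integrable, but $\eta_A$ is not surjective.
\item The unit $\eta_A$ is not injective.
\end{enumerate}
Hence the Lie realization is neither full nor faithful. Moreover, no first-order sentence is satisfied by exactly the integrable involution algebroids.
\end{maintheorem}

\subsection*{Overview}
Section \ref{sec:prelim} writes involution algebroids as systems of infinitesimal paths, and Section \ref{sec:smooth} develops the linear algebra of smooth algebroids. Section \ref{sec:paths} builds a groupoid of paths, an infinitesimal counterpart of the path groupoid above, and proves its universal property. Section \ref{sec:equivalence} shows that this groupoid has the expected size. The Poincar\'e--Birkhoff--Witt theorem usually does this job; here it is done by an induction over all smooth algebroids at once, in which each step for $A$ uses the previous step for the tangent algebroids of $A$. Section \ref{sec:failure} builds the counterexamples from a cycle and a cube.

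\section{Involution algebroids in Weil spaces}\label{sec:prelim}

This section fixes notation and recalls material from \citet{Leung}, \citet{Garner} and \citet{MacAdam}.

Let $W_k$ be the rig $\N[d_1,\dots,d_k]/(d_id_j)_{i\le j}$, and put $W=W_1$. The objects of $\wone$ are the tensor products of $n\geq0$ such rigs, where $n$ is called the \emph{width}, and the morphisms are rig homomorphisms. We write $D_U$ for $U$ regarded as an object of $\wone^{op}$, with $D=D_W$ and $D(k)=D_{W_k}$. Then $D_{U\ox V}=D_U\x D_V$, and $D_\N$ is a zero object, so every map $\sigma:D_U\to D_V$ has $\sigma(0)=0$.

For a functor $X:\wone\to\mathsf{Set}$ we write $x\in X(U)$ as $x(u)$, and its image under $f:D_{U'}\to D_U$ as $x(f(u'))$. The \emph{reduction} of $x\in X(U\ox W_k)$ is $x_0=x(u,0)$. An element of $X(U)$ will often be regarded as an element of $X(U\ox W_k)$ that is constant in the new variable.

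\begin{definition}
A \emph{Weil space} is a functor $X:\wone\to\mathsf{Set}$ such that, for all $U$:
\begin{enumerate}[(W1)]
\item restriction to the axes identifies $X(U\ox W_k)$ with the $k$-fold fibre power of $X(U\ox W)$ over $X(U)$;
\item $w\mapsto w(u,\ep,\ep\delta)$ is a bijection from $X(U\ox W_2)$ to the set of $z\in X(U\ox W\ox W)$ with $z(u,0,\delta)=z(u,0,0)$.
\end{enumerate}
\end{definition}

The elements of $X(U\ox W)$ with reduction $x$ form a commutative monoid $T_xX$, in which the sum of the two axes of $w\in X(U\ox W_2)$ is $w(u,\ep,\ep)$. Maps of Weil spaces preserve sums. We say that $X$ \emph{has negatives} if every $T_xX$ is a group. The fibre of $X(U\ox W_k)$ over $x$ is $(T_xX)^k$, and restricting to axes gives the \emph{Leibniz rule}
\[
z(u,d,d)=z(u,d,0)+z(u,0,d),\qquad z\in X(U\ox W_k\ox W_k).
\]

The Weil nerve theorem \citep[Sections 4.3, 4.4 and 5.4]{MacAdam} identifies involution algebroids in a tangent category $\C$ with those tangent functors $V\mapsto A.V$ from $\wone$ to $\C$ that preserve transverse limits and have a $T$-cartesian structure map. By \citet{Garner}, a tangent functor is a $\w$-enriched functor, where $\wone$ has hom-spaces $U\mapsto\wone(V,U\ox V')$. For $\C=\w$, setting $A(U\br V)=(A.V)(U)$ gives the following description, which we take as the definition.

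\begin{definition}\label{def:algebroid}
An \emph{involution algebroid} in $\w$ is a family of sets $A(U\br V)$ with functorial \emph{substitutions}: for $f:D_{U'}\to D_U$ and $\phi:D_{U'}\x D_{V'}\to D_V$, each $\gamma\in A(U\br V)$ gives an element
\[
(u'\br v')\mapsto\gamma(f(u')\br\phi(u',v'))
\]
of $A(U'\br V')$. The \emph{base} is $M=A(-\br\N)$. The substitutions $(u\br)\mapsto\gamma(u\br0)$ and $(u,v\br)\mapsto\gamma(u\br v)$ define $s\gamma\in M(U)$ and $t\gamma\in M(U\ox V)$. We require:
\begin{enumerate}[({A}1)]
\item each $A(-\br V)$ and each $A(U\br-)$ is a Weil space;
\item given $\gamma\in A(U\br V)$ and $\zeta\in A(U\ox V\br V')$ with $s\zeta=t\gamma$, there is a unique $\gamma*\zeta\in A(U\br V\ox V')$ for which $(u\br v)\mapsto(\gamma*\zeta)(u\br v,0)$ is $\gamma$ and $(u,v\br v')\mapsto(\gamma*\zeta)(u\br v,v')$ is $\zeta$.
\end{enumerate}
Morphisms are families of maps that commute with substitutions.
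\end{definition}

We call $\gamma$ a \emph{path} with \emph{source} $s\gamma$, \emph{parameter} $u$ and \emph{path variable} $v$. It is \emph{trivial} if it does not depend on $v$. By uniqueness, concatenation $*$ is associative.

\begin{notation}
For $\phi:D_U\x D_{V'}\to D_V$, put $\phi^*\gamma=\big((u\br v')\mapsto\gamma(u\br\phi(u,v'))\big)$. For $\tau:D_U\to D_{V'}$, put $(\phi\tau)(u)=\phi(u,\tau(u))$. Call $\phi$ \emph{based} if $\phi(u,0)=0$. A vertical bar $|_\sigma$ denotes the substitution of $\sigma(u)$ for a parameter $v$, where $\sigma:D_U\to D_V$.

For $x\in M(U)$, let $A_x$ be the commutative monoid of paths in $A(U\br W)$ with source $x$. The paths in $A(U\br W_k)$ with source $x$ form $A_x^k$.
\end{notation}

The Lie functor of \citet[Section 5.5]{MacAdam} is the nerve of a functor $\partial$. The groupoid $\partial(W)$ represents source-constant tangent vectors at identities, so it is the pair groupoid $\Pair(D)$, and $\partial(V)=\Pair(D_V)$. A functor out of $\Pair(D_V)$ is determined by its values on the arrows out of $0$. Therefore $\Lie(G)(U\br V)$ is the set of $\gamma\in G(U\ox V)$ such that $\gamma(u,0)$ is an identity and the source of $\gamma(u,v)$ does not depend on $v$. Writing composition in applicative order, substitution and concatenation are
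\begin{equation}\label{eq:lie}
\gamma(f(u'),\phi(u',v'))\,\gamma(f(u'),\phi(u',0))^{-1}
\qquad\text{and}\qquad
\zeta(u,v,v')\,\gamma(u,v).
\end{equation}

\begin{observation}\label{obs:theta}
Let $\kappa\in A(U\ox W_k\br V)$ be a path whose source does not depend on $d\in D(k)$. By (A2), there is a unique $\hat\kappa\in A(U\br V\ox W_k)$ such that $\hat\kappa(u\br0,d)$ is trivial and $(u,d\br v)\mapsto\hat\kappa(u\br v,d)$ is $\kappa$. Define $\theta(\kappa)\in A^k_{t\kappa_0}$ by
\[
\hat\kappa=\kappa_0*\theta(\kappa).
\]
The operation $\theta$ commutes with based substitutions $\phi(u,v)$. It also commutes with maps $D(l)\to D(k)$, so it is additive.
\end{observation}

\section{Smooth algebroids}\label{sec:smooth}

This section shows that the fibres of a smooth algebroid behave like free modules, and that its paths can be lifted along first-order deformations of their source.

\begin{definition}
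An involution algebroid $A$ \emph{has negatives} if every $A_x$ is a group. It is \emph{submersive} if reduction $A_y\to A_{y_0}$ is surjective for every $U$ and every $y\in M(U\ox W)$. It is \emph{smooth} if both conditions hold.
\end{definition}

Until Section \ref{sec:failure}, $A$ is smooth unless stated otherwise. A map $z:D_U\to D$, which is a square-zero element of $U$, acts on $A_x$ by
\[
za=\big((u\br d)\mapsto a(u\br z(u)d)\big).
\]
This action is additive in $a$ and multiplicative in $z$. If $z=\mu_1+\dots+\mu_n$ is a sum of monomials, then $a(u\br\sum\mu_id_i)$ has axes $\mu_ia$ and diagonal $za$, so $za=\sum\mu_ia$. Hence $A_x$ is a module over the ring $\Z\ox U$, and substitution of parameters is semilinear.

\begin{lemma}\label{lem:exact}
For $y\in M(U\ox W_k)$ there is an exact sequence
\[
0\to A_{y_0}^k\to A_y\to A_{y_0}\to0.
\]
The last map is reduction. The first sends $(c_i)$ to $\sum d_i\tilde c_i$, where $\tilde c_i\in A_y$ is any lift of $c_i$.
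\end{lemma}
\begin{proof}
By (W1) we may take $k=1$; call the generator $\ep$. Reduction is surjective by assumption.

Suppose first that $y$ is constant in $\ep$. By Observation \ref{obs:theta}, the kernel corresponds to the paths in $A(U\br W\ox W)$ that are trivial on both axes. By (W2) and (W1) in the path variables, each of these is $c(u\br\ep d)$ for a unique $c\in A_{y_0}$. So $c\mapsto\ep c$ is a bijection onto the kernel.

Now let $y$ be arbitrary and let $b$ lie in the kernel. Adjoin a parameter $\delta\in D$. At $\ep=0$ the element $\delta b$ is constant in $\delta$, so (W2) for $A(-\br W)$ gives a unique $w$ with $\delta b=w(u,\ep,\ep\delta\br d)$. Uniqueness in (W2) for $M$ shows that $sw(u,\ep_1,\ep_2)=y(u,\ep_1)$. The first axis of $w$ is the zero of $A_y$. The second has constant source and zero reduction, so it is $\ep c$ for a unique $c\in A_{y_0}$.

The map $b\mapsto c$ is injective, because $c$ determines $w$ by (W1), and $\delta b$ determines $b$ by the constant case. For any $c$ and any lift $\tilde c$, the element $b=\ep\tilde c$ has $w=\tilde c(u,\ep_1\br\ep_2d)$, so it is sent to $c$. Thus $b\mapsto c$ is a bijection with inverse $c\mapsto\ep\tilde c$.
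\end{proof}

\begin{lemma}\label{lem:graph}
Let $y\in M(U\ox V)$ and $\sigma:D_U\to D_V$. Write $v_j$ for the generators of $V$ and $\sigma_j$ for the coordinates of $\sigma$. Then restriction $A_y\to A_{y|_\sigma}$ is surjective, with kernel $K=\sum_j(v_j-\sigma_j)A_y$.
\end{lemma}
\begin{proof}
For any $x\in M(U)$, Lemma \ref{lem:exact} shows that $A_x\to A_{x(0)}$ is surjective. Let $c\mapsto\tilde c$ be any set-theoretic section with $\tilde0=0$. Induction on the width, using Lemma \ref{lem:exact}, shows that every element of $A_x$ has a unique expansion $\sum_\mu\mu\,\tilde c_\mu$ over the monomials $\mu$ of $U$, including $\mu=1$.

Choose such a section for $A_y$. It restricts to one for $A_{y|_\sigma}$, so restriction is surjective, and restriction clearly kills $K$. Let $\mathfrak m$ be the augmentation ideal of $\Z\ox U$. On $Q=A_y/K$ each $v_j$ acts as $\sigma_j\in\mathfrak m$, so expansions in $A_y$ show that every element of $Q$ is congruent to some $\tilde c$ modulo $\mathfrak mQ$. Successive approximation modulo the powers of the nilpotent ideal $\mathfrak m$ writes every element of $Q$ as $\sum\mu\,\tilde c_\mu$, with $\mu$ running over the monomials of $U$. If this sum restricts to zero, then all $c_\mu=0$, by uniqueness of expansions in $A_{y|_\sigma}$.
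\end{proof}

Since the base need not have negatives, we need a strengthened notion of submersion.

\begin{definition}
A map $f:X\to Y$ of Weil spaces is \emph{principal} if, for every $U$ and $x\in X(U)$, the map $T_xX\to T_{fx}Y$ is surjective and its kernel acts simply transitively on each fibre by addition.
\end{definition}

If $X$ and $Y$ have negatives, the second condition is automatic.

\begin{lemma}\label{lem:lift}
The map $s:A(-\br V)\to M$ is principal. Thus, given $\gamma_0\in A(U\br V)$ and $x\in M(U\ox W_k)$ with $x_0=s\gamma_0$, there is a path $\gamma$ with reduction $\gamma_0$ and source $x$. Every other such path is $\gamma+\kappa$ for a unique $\kappa$ with reduction $\gamma_0$ and constant source.
\end{lemma}
\begin{proof}
Principal maps are stable under pullback and under $X\mapsto X(-\ox V)$. They are also closed under composition. Indeed, let $f:X\to Y$ and $g:Y\to Z$ be principal, and let $p,p'\in T_xX$ have the same image under $gf$. Then $fp'=fp+q$ with $q$ in the kernel of $g$. Lifting $q$ to $\tilde q$ gives $p'=p+\tilde q+r$ with $r$ in the kernel of $f$. If $p+q_1=p+q_2$ with $q_1,q_2$ in the kernel of $gf$, then $fq_1=fq_2$. So $q_2=q_1+r$ with $r$ in the kernel of $f$, and $(p+q_1)+r=p+q_1$ forces $r=0$.

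Take $V=W$. For this paragraph write $\oplus$ for the addition in the groups $A_y$. It is a map of Weil spaces, so it preserves the tangent sum $+$. Let $\tilde a\in A_y$ reduce to $a$. By Lemma \ref{lem:exact}, the tangent vectors at $a$ with constant source are the elements $a\oplus\ep c$, for unique $c\in A_{y_0}$. We have
\[
\tilde a+(a\oplus\ep c)=(\tilde a+a)\oplus(0_y+\ep c)=\tilde a\oplus\ep\tilde c,
\]
where the last step is the Leibniz rule for $\tilde c(u,\ep\br\ep'd)$. By Lemma \ref{lem:exact} this action is simply transitive.

Finally, (A2) makes $A(-\br V\ox W_k)\to A(-\br V)$ a pullback of a fibre power of $A(-\ox V\br W)\to M(-\ox V)$. The result follows by induction on the width of $V$.
\end{proof}

\section{The groupoid of infinitesimal paths}\label{sec:paths}

In this section we construct a groupoid-valued functor $\Pi A$ on $\wone$ with the universal property of the Lie realization. We do not yet claim that it is a Weil space.

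\begin{definition}
Let $\Pi A(U)$ be the set of pairs $(\gamma,\sigma)$, with $\gamma\in A(U\br V)$ and $\sigma:D_U\to D_V$ for some $V$, modulo the equivalence relation generated by
\begin{equation}\label{eq:rel}
(\phi^*\gamma,\tau)\sim(\gamma,\phi\tau)\qquad\text{for based }\phi.
\end{equation}
The class $[\gamma,\sigma]$ has source $s\gamma$ and target $t\gamma|_\sigma$. The class $[\gamma,0]$ depends only on $x=s\gamma$, and is written $1_x$.
\end{definition}

This construction is functorial in $U$ and in $A$, and $\Pi A(\N)=M(\N)$.

\begin{lemma}\label{lem:move}
Let $\gamma\in A(U\br V)$, $\sigma:D_U\to D_V$, $\tau:D_U\to D(k)$ and $b,c_1,\dots,c_n\in A^k_{t\gamma}$. Suppose $z_j,z_j':D_U\x D_V\to D$ satisfy $(z_j|_\sigma)\,\tau=(z'_j|_\sigma)\,\tau$ for each $j$. Then
\[
\Big[\gamma*\Big(b+\sum z_jc_j\Big),(\sigma,\tau)\Big]=\Big[\gamma*\Big(b+\sum z'_jc_j\Big),(\sigma,\tau)\Big].
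\]
\end{lemma}
\begin{proof}
Let $\omega\in A(U\ox V\br W_{k(n+1)})$ have components $b,c_1,\dots,c_n$. The two paths arise from $\gamma*\omega$ by the based substitutions $(v,d)\mapsto(v,d,z_1d,\dots,z_nd)$ and $(v,d)\mapsto(v,d,z'_1d,\dots,z'_nd)$. These agree at $(\sigma,\tau)$.
\end{proof}

\begin{proposition}\label{prop:groupoid}
There is a groupoid structure on $\Pi A(U)$, natural in $U$ and $A$, such that
\begin{equation}\label{eq:comp}
[\gamma*\zeta,(\sigma,\tau)]=[\zeta|_\sigma,\tau]\,[\gamma,\sigma].
\end{equation}
For every $\psi:D_U\x D_{V'}\to D_V$, based or not,
\begin{equation}\label{eq:cocycle}
[\gamma,\psi\tau]=[\psi^*\gamma,\tau]\,[\gamma,\psi0].
\end{equation}
\end{proposition}
\begin{proof}
Let $(\gamma,\sigma)$ and $(\zeta,\tau)$ be pairs with $\zeta\in A(U\br V')$ and $s\zeta=t\gamma|_\sigma$. Call $\tilde\zeta\in A(U\ox V\br V')$ an \emph{extension} of $\zeta$ if $s\tilde\zeta=t\gamma$ and $\tilde\zeta|_\sigma=\zeta$. Extensions exist: write $\zeta$ as a concatenation of paths indexed by algebras $W_k$, and extend the factors one after another by Lemma \ref{lem:graph}. We define the composite to be $[\gamma*\tilde\zeta,(\sigma,\tau)]$.

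We first show that the composite depends only on the class $[\gamma,\sigma]$ and the pair $(\zeta,\tau)$. Suppose $V'=W_k$. By Lemma \ref{lem:graph}, two extensions have the form $b+\sum\sigma_jc_j$ and $b+\sum v_jc_j$, so they give the same class by Lemma \ref{lem:move}. If $(\gamma,\sigma)$ is replaced by $(\phi^*\gamma,\sigma')$ with $\phi$ based and $\sigma=\phi\sigma'$, then substituting $\phi$ into the parameters of $\tilde\zeta$ gives an extension for the new pair. The concatenation changes by the based substitution $\phi\x\mathrm{id}$, so its class is unchanged.

If $V'=V''\ox W_k$, write $\zeta=\zeta''*c$, $\tilde\zeta=\tilde\zeta''*\tilde c$ and $\tau=(\tau'',\tau')$. Then $\tilde c$ is an extension of $c|_{\tau''}$ for the pair $(\gamma*\tilde\zeta'',(\sigma,\tau''))$. So composing with $(\zeta,\tau)$ is the same as composing with $(\zeta'',\tau'')$ and then with $(c|_{\tau''},\tau')$, and the claim follows by induction on the width of $V'$.

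A based substitution in $\zeta$ can be applied to $\tilde\zeta$ as well. Hence the composite also depends only on the class of $(\zeta,\tau)$. Naturality holds because extensions are sent to extensions. The classes $1_x$ are identities. Given three composable pairs, extend the second along the first, and the third along the resulting concatenation; both bracketings are then represented by the triple concatenation. So $\Pi A(U)$ is a category.

Every arrow is a composite of arrows $[c,\tau]$ with $c\in A^k_x$. By Lemma \ref{lem:exact}, $-c$ has a lift $c'\in A^k_{tc}$. The Leibniz rule gives $(c*c')(u\br d,d)=c-c=0$, so $[c*c',(\tau,\tau)]=1_x$. Thus every arrow has a left inverse, and $\Pi A(U)$ is a groupoid.

For \eqref{eq:cocycle}, consider the path $(u\br u',v')\mapsto\gamma(u\br\psi(u',v'))$ in $A(U\br U\ox V')$. It is a based substitution of $\gamma$, since $\psi(0,0)=0$. Its class at $(u,\tau(u))$ is therefore $[\gamma,\psi\tau]$, and \eqref{eq:comp} factors this class as claimed.
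\end{proof}

The formula for $\Lie$ makes sense for any groupoid-valued functor on $\wone$. For $\gamma\in A(U\br V)$, let $\eta\gamma\in\Pi A(U\ox V)$ be the class
\[
(\eta\gamma)(u,v)=\big[(u,v\br v')\mapsto\gamma(u\br v'),\ v\big].
\]
This lies in $\Lie(\Pi A)(U\br V)$, and comparing \eqref{eq:cocycle} with \eqref{eq:lie} shows that $\eta$ commutes with substitutions.

\begin{proposition}\label{prop:universal}
For every groupoid $G$ in $\w$ and every morphism $F:A\to\Lie(G)$, there is a unique natural functor $\bar F:\Pi A\to G$ with $\Lie(\bar F)\circ\eta=F$.
\end{proposition}
\begin{proof}
Since $[\gamma,\sigma]=(\eta\gamma)(u,\sigma(u))$, we must set $\bar F[\gamma,\sigma]=(F\gamma)(u,\sigma(u))$. By \eqref{eq:lie}, this formula respects both \eqref{eq:rel} and \eqref{eq:comp}.
\end{proof}

\section{The equivalence of categories}\label{sec:equivalence}

This section compares $\Pi A(U\ox W_k)$ with $\Pi A(U)$, and deduces Theorem \ref{thm:A}. Throughout, $d\in D(k)$ is the new parameter.

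For $y\in M(U\ox W_k)$ and $a\in A^k_{y_0}$, choose a lift $\tilde a\in A^k_y$ and put
\[
\la a\ra=[\tilde a,d]\in\Pi A(U\ox W_k).
\]
This arrow has source $y$, which will be clear from context, and it reduces to an identity. For $\gamma_0\in A(U\br V)$ and $\sigma:D_U\x D(k)\to D_V$, put
\[
a(\gamma_0,\sigma)=\big((u\br d')\mapsto\gamma_0(u\br\sigma(u,d'))\big).
\]

\begin{lemma}\label{lem:small}
Let $(\gamma,\sigma)$ be a pair over $U\ox W_k$, and let $\kappa$ be a path with reduction $\gamma_0$ and constant source.
\begin{enumerate}[(i)]
\item The arrow $\la a\ra$ does not depend on the lift, $\la0\ra$ is an identity, and $\la a'\ra\la a\ra=\la a+a'\ra$.
\item $[\gamma,\sigma]=\la a(\gamma_0,\sigma)\ra\,[\gamma,\sigma_0]$.
\item $[\gamma+\kappa,\sigma_0]=\la\theta(\kappa)|_{\sigma_0}\ra\,[\gamma,\sigma_0]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Two lifts differ by $\sum d_jc_j$, by Lemma \ref{lem:exact}. Since $d_jd=0$, Lemma \ref{lem:move} applies with $V=\N$, $z_j=d_j$ and $z'_j=0$. The zero lift shows that $\la0\ra$ is an identity. Now lift $a'$ to $\tilde a'\in A^k_{t\tilde a}$. Then
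\[
\la a'\ra\la a\ra=[\tilde a*\tilde a',(d,d)]=\big[(u,d\br d')\mapsto(\tilde a*\tilde a')(u,d\br d',d'),\ d\big],
\]
and the last path reduces to $a+a'$ by the Leibniz rule.

(ii) Apply \eqref{eq:cocycle} with $\psi(u,d,d')=\sigma(u,d')$ and $\tau=d$.

(iii) Lift $\theta(\kappa)$ to $b\in A^k_{t\gamma}$ and put $\omega=\gamma*b$. Then $\omega(u,d\br v,0)=\gamma$ and $\omega_0=\hat\kappa$. By \eqref{eq:comp},
\[
[\omega,(\sigma_0,d)]=\la\theta(\kappa)|_{\sigma_0}\ra\,[\gamma,\sigma_0].
\]
On the other hand, \eqref{eq:cocycle} with $\psi(u,d,v)=(v,d)$ gives
\[
[\omega,(\sigma_0,d)]=[\psi^*\omega,\sigma_0]\,[\omega,(0,d)].
\]
The last factor is $\la\hat\kappa(u\br0,d')\ra=\la0\ra$. The Leibniz rule in $A(-\br V)$, applied to $(u,d,d'\br v)\mapsto\omega(u,d\br v,d')$, gives $\psi^*\omega=\gamma+\kappa$.
\end{proof}

For $g_0\in\Pi A(U)$ and $x\in M(U\ox W_k)$ with $x_0=sg_0$, let $\mathcal F(g_0,x)$ be the set of arrows in $\Pi A(U\ox W_k)$ with reduction $g_0$ and source $x$. The group $A^k_{tg_0}$ acts on it by $g\mapsto\la a\ra g$.

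\begin{proposition}\label{prop:torsor}
The set $\mathcal F(g_0,x)$ is non-empty, and the action of $A^k_{tg_0}$ on it is simply transitive.
\end{proposition}
\begin{proof}
\emph{Step 1: transitivity.} Given a representative $(\gamma_0,\sigma_0)$ of $g_0$, Lemma \ref{lem:lift} gives a lift $\gamma$ of $\gamma_0$ with source $x$, so $[\gamma,\sigma_0]\in\mathcal F(g_0,x)$. By Lemma \ref{lem:small}(iii), the orbit of this arrow does not depend on the lift. The orbit is also unchanged by a move \eqref{eq:rel} on $(\gamma_0,\sigma_0)$, because $\phi^*\gamma$ is a lift of $\phi^*\gamma_0$. So it depends only on $g_0$ and $x$. By Lemma \ref{lem:small}(ii), it contains every element of $\mathcal F(g_0,x)$.

\emph{Step 2: the induction.} Consider the following two statements.
\begin{itemize}
\item[$P(U)$:] The action is free for all smooth $A$, all $k$, and all $g_0\in\Pi A(U)$ and $x$.
\item[$Q(U)$:] If $A_3=A_1\x_{A_0}A_2$ and all four algebroids are smooth, then
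\[
\Pi A_3(U)=\Pi A_1(U)\x_{\Pi A_0(U)}\Pi A_2(U).
\]
\end{itemize}
The statement $Q(\N)$ holds because $\Pi A(\N)=M(\N)$. Together, $P(U)$ and $Q(U)$ imply $Q(U\ox W_k)$. Indeed, the comparison map is bijective on the data $(g_0,x)$. Over each such datum it is an equivariant map from a non-empty torsor to a fibre product of torsors, on which the same group acts simply transitively. It remains to show that $Q(U)$ implies $P(U)$.

\emph{Step 3: a difference function.} Assume $Q(U)$. Define the tangent algebroids of $A$ by $T_kA(U\br V)=A(U\ox W_k\br V)$. They are smooth, and $T_{k+l}A=T_kA\x_AT_lA$ by (W1). Write $\{\gamma,\sigma_0\}$ for classes in $\Pi T_kA(U)$. Here $\gamma$ may depend on $d$, but $\sigma_0$ and the substitutions in \eqref{eq:rel} may not.

Fix $x\in M(U\ox W_k)$. Let $H$ be the set of classes in $\Pi T_kA(U)$ with source $x$ whose image in $\Pi A(U)$ is $1_{x_0}$. By $Q(U)$, any $h,h'\in H$ come from a unique class in $\Pi T_{2k}A(U)$. A representative of this class consists of a map $\sigma_0$ and two paths with the same reduction and the same source. By Lemma \ref{lem:lift} these paths are $\gamma$ and $\gamma+\kappa$, for a unique $\kappa$ with constant source. Put
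\[
\Delta(h,h')=\theta(\kappa)|_{\sigma_0}\in A^k_{x_0}.
\]
This is well defined, because sums and $\theta$ commute with based substitutions. Using $T_{3k}A$ to represent three elements at once, additivity of $\theta$ gives
\[
\Delta(h,h'')=\Delta(h,h')+\Delta(h',h'').
\]

\emph{Step 4: an invariant.} For a pair $(\gamma,\sigma)$ representing an element of $\mathcal F(1_{x_0},x)$, define
\[
I(\gamma,\sigma)=\Delta\big(1_x,\{\gamma,\sigma_0\}\big)+a(\gamma_0,\sigma)\in A^k_{x_0}.
\]
We claim that $I(\phi^*\gamma,\tau)=I(\gamma,\phi\tau)$ for every based $\phi(u,d,v)$. Put $\phi_0(u,v)=\phi(u,0,v)$. The Leibniz rule for $(u,d,d'\br v)\mapsto\gamma(u,d\br\phi(u,d',v))$ gives
\[
\phi^*\gamma=\phi_0^*\gamma+\kappa,\qquad\text{where}\quad\hat\kappa(u\br v,d)=\gamma_0(u\br\phi(u,d,v)).
\]
Since $\{\phi_0^*\gamma,\tau_0\}=\{\gamma,(\phi\tau)_0\}$, it follows that
\[
\Delta\big(\{\gamma,(\phi\tau)_0\},\{\phi^*\gamma,\tau_0\}\big)=\big((u\br d)\mapsto\gamma_0(u\br\phi(u,d,\tau(u,0)))\big).
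\]
Moreover,
\[
a(\phi_0^*\gamma_0,\tau)=\big((u\br d)\mapsto\gamma_0(u\br\phi(u,0,\tau(u,d)))\big).
\]
By the Leibniz rule in $A(U\br-)$, these two elements add up to $a(\gamma_0,\phi\tau)$. The claim now follows from the additivity of $\Delta$.

Thus $I$ is a function on $\mathcal F(1_{x_0},x)$. For the pair $(\tilde a,d)$ we have $\sigma_0=0$, so $I\la a\ra=a$. Hence $a\mapsto\la a\ra$ is injective at every source $x$. As $\Pi A(U\ox W_k)$ is a groupoid, this proves $P(U)$.
\end{proof}

\begin{proposition}\label{prop:weil}
The functor $\Pi A$ is a groupoid in $\w$, and $\eta:A\to\Lie(\Pi A)$ is an isomorphism.
\end{proposition}
\begin{proof}
The restriction of $\la a\ra$ to the $i$th axis is $\la a_i\ra$. So over each $(g_0,x)$, the comparison map in (W1) is a map of $A^k_{tg_0}$-torsors. It is therefore bijective.

For (W2), let $z\in\Pi A(U\ox W\ox W)$ satisfy $z(u,0,\delta)=g_0(u)$. Its source is $x(u,\ep,\ep\delta)$ for a unique $x\in M(U\ox W_2)$. Fix $g_0$ and $x$, and apply Proposition \ref{prop:torsor} with parameters $(u,\delta)$ and new parameter $\ep$. The possible $z$ form a torsor under $A_y$, where $y$ is $tg_0$ regarded as constant in $\delta$. By Lemma \ref{lem:exact}, the map $(a_1,a_2)\mapsto a_1+\delta a_2$ is an isomorphism $A^2_{tg_0}\to A_y$. The substitution $(\ep,\ep\delta)$ sends $\la(a_1,a_2)\ra$ to $\la a_1+\delta a_2\ra$, by \eqref{eq:rel} for the based map $\ep'\mapsto(\ep',\ep'\delta)$. So the comparison map in (W2) is also a map of torsors.

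The map $\eta$ is the identity on the base. For $V=W_k$, it sends $a\in A^k_x$ to $\la a\ra\in\mathcal F(1_x,x)$, so it is bijective by Proposition \ref{prop:torsor}. Both algebroids satisfy (A2), so $\eta$ is bijective for all $V$ by induction on the width.
\end{proof}

\begin{definition}\label{def:formal}
For a groupoid $G$ in $\w$, let $\widehat G$ be the subgroupoid of arrows $g$ for which $g(0)$ is an identity. Call $G$ \emph{formal} if $G=\widehat G$, and \emph{smooth} if its source map is principal and $\Lie(G)$ is submersive.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:A}]
(i) By Propositions \ref{prop:universal} and \ref{prop:weil}, we have $\Pi A\cong|A|$, and $\eta$ is the unit and is invertible.

(ii) Let $G$ be any groupoid in $\w$, and let $g\in G(U\ox W_k)$. Let $\tilde a\in\Lie(G)^k_{tg}$ reduce to $a$. The Leibniz rule for $\tilde a(u,d,d')\,g(u,d)$ gives
\begin{equation}\label{eq:translate}
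\tilde a(u,d,d)\,g(u,d)=g+a\,g_0.
\end{equation}
Right translation $a\mapsto a\,g_0$ is an isomorphism from $\Lie(G)_{tg_0}$ to the kernel of the source map on $T_{g_0}G$. For $G=\Pi A$, the left side of \eqref{eq:translate} is $\la a\ra g$, so Proposition \ref{prop:torsor} says that the source map is principal. Hence $\Pi A$ is smooth and formal.

Conversely, let $G$ be smooth. A monoid that acts simply transitively on itself is a group, so $\Lie(G)$ is smooth. The counit $\Pi\Lie(G)\to\widehat G$ is bijective at $\N$. By \eqref{eq:translate}, it is a map of torsors over each $(g_0,x)$. Induction on the width gives
\begin{equation}\label{eq:completion}
|\Lie(G)|\cong\widehat G.
\end{equation}
In particular the counit is invertible when $G$ is smooth and formal.

(iii) By (i), it suffices to show that $\Lie(G)$ has negatives whenever the base of $G$ does. Let $a\in\Lie(G)_x$ have target $p\in T_xM$, and put $a'=a^{-1}+1_{-p}\in\Lie(G)_x$. The composable pair $(a^{-1},a)$ is the sum of the composable pairs $(a',1_x)$ and $(1_p,a)$. Composition preserves sums, so $a'+a=0$.
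\end{proof}

A Lie groupoid $G$ gives a smooth groupoid $U\mapsto T^UG$ in $\w$. By \eqref{eq:completion}, the realization of its Lie algebroid is its formal completion along the identities.

For a small tangent category $\C$, \citet{Garner} shows that the enriched Yoneda functor
\[
\mathcal Y:\C\to[\C^{op},\w],\qquad\mathcal YZ(X)(U)=\C(X,T^UZ),
\]
is a fully faithful embedding of tangent categories. Say that a bundle $\pi:A\to M$ in $\C$ has a \emph{horizontal lift} if the $T$-pullback $A\x_MTM$ exists and $(p,T\pi):TA\to A\x_MTM$ has a section, where $p$ is the tangent projection.

\begin{corollary}\label{cor:tangent}
Let $A$ be an involution algebroid in a small tangent category $\C$, with negatives and a horizontal lift. Then there is a groupoid $\Pi A$ in $[\C^{op},\w]$ with $\Lie(\Pi A)\cong\mathcal YA$. For every groupoid $G$ in $[\C^{op},\w]$, functors $\Pi A\to G$ correspond to morphisms $\mathcal YA\to\Lie(G)$. The functor $\Pi$ is fully faithful on such algebroids.
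\end{corollary}
\begin{proof}
An enriched presheaf $Z$ is a family of Weil spaces $Z(X)$, together with an action of the maps $r:X'\to T^UX$ by functions $Z(X)(U)\to Z(X')(U)$. Limits, the tangent structure and the Lie functor are computed objectwise. Each $\mathcal YA(X)$ is an involution algebroid in $\w$ with negatives, and applying $T^U$ to the horizontal lift shows that it is submersive.

Put $\Pi A(X)=\Pi(\mathcal YA(X))$. The action of $r$ commutes with substitution in the path variables, so it preserves the relation \eqref{eq:rel}, concatenations and extensions. Thus $\Pi A$ is a groupoid in $[\C^{op},\w]$. The formulas for $\eta$ and $\bar F$ commute with the action, so Propositions \ref{prop:universal} and \ref{prop:weil} apply objectwise. Full faithfulness follows from that of $\mathcal Y$.
\end{proof}

Lie algebroids are the involution algebroids in smooth manifolds \citep[Section 3.5]{MacAdam}, and every vector bundle over a second-countable Hausdorff manifold has a connection. So the corollary applies to all Lie algebroids, including those with no integrating Lie groupoid.

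\section{Non-integrable algebroids}\label{sec:failure}

This section proves Theorem \ref{thm:B}. A groupoid can compose arrows along a long chain, and the result may be a vector, or an equation, that the algebroid axioms do not supply. The chains are reminiscent of the conditions of \citet{Malcev} for embedding a semigroup in a group.

\subsection*{Algebroids from orthogonality relations}

Let $E$ be a rational vector space. Let $M(U)$ be the set of sums $x=\sum x_\mu\mu$ over the non-constant monomials of $U$, with $x_\mu\in E$. This is a Weil space with negatives. For $E=\Q$ we write $\Ga$ for it, regarded as an additive group. We have $\Lie(\Pair\,M)(U\br V)=M(U\ox V)$, and a substitution acts through the corresponding homomorphism $\chi:U\ox V\to U'\ox V'$, which carries $U$ into $U'$. Write $x=x^0+x^+$, where $x^+$ collects the monomials that involve a path variable. Then $\Lie(\Ga)$ consists of the $z$ with $z=z^+$, and $\chi$ acts on it by $z\mapsto(\chi z)^+$.

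\begin{definition}
An \emph{orthogonality relation} is a symmetric subset $R\subseteq E\x E$ such that each set $\{y:(x,y)\in R\}$ is a subspace. It is \emph{bilinear} if it is the zero set of a symmetric bilinear map into some vector space. A \emph{pairing} on $R$ is a function $\beta:R\to\Q$ that is linear in each variable.

For $x,y\in M(U)$, write $x\perp y$ if $(x_\mu,y_\nu)\in R$ whenever $\mu\nu\ne0$. In that case put $\beta(x,y)=\sum_{\mu\nu\neq0}\beta(x_\mu,y_\nu)\mu\nu$.
\end{definition}

Sets whose rows and columns are subspaces need not be bilinear; this was observed in additive combinatorics by \citet{BGM}.

\begin{observation}\label{obs:positive}
Let $\chi$ be a morphism of $\wone$. Suppose $\mu'$ occurs in $\chi(\mu)$ and $\nu'$ occurs in $\chi(\nu)$, with $\mu'\nu'\neq0$. Then $\mu\nu\ne0$, because coefficients in $\N$ cannot cancel. Hence $x\perp y$ implies $\chi x\perp\chi y$ and $\beta(\chi x,\chi y)=\chi\beta(x,y)$.
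\end{observation}

\begin{proposition}\label{prop:AR}
Let $R$ be an orthogonality relation, and put $A_R(U\br V)=\{x\in M(U\ox V):x\perp x^+\}$.
\begin{enumerate}[(i)]
\item $A_R$ is a subalgebroid of $\Lie(\Pair\,M)$ whose fibres are vector spaces.
\item If $R$ is bilinear, then $A_R$ is integrable.
\item A symmetric pairing $\beta$ on $R$ defines a morphism $\omega:A_R\to\Lie(\Ga)$ by
\[
\omega(x)=\beta(x^0,x^+)+\tfrac12\beta(x^+,x^+).
\]
\item Let $E_0\subseteq E$ be a subspace and $\beta$ any pairing on $R\cap(E_0\x E_0)$. Let $B(U\br V)$ be the set of $(x,z)\in A_R(U\br V)\x\Lie(\Ga)(U\br V)$ such that $x^+$ has coefficients in $E_0$. Then the substitutions
\[
\chi(x,z)=\big(\chi x,\ (\chi z)^++\beta(\xi^0,\xi^+)\big),\qquad\xi=\chi(x^+),
\]
make $B$ an involution algebroid over $M$ whose fibres are vector spaces.
\end{enumerate}
\end{proposition}
\begin{proof}
Throughout, put $\xi=\chi(x^+)$, so that $(\chi x)^+=\xi^+$ and $(\chi x)^0=\chi x^0+\xi^0$.

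(i) Observation \ref{obs:positive} gives $\chi x\perp\xi$, so $A_R$ is closed under substitution. Two monomials with non-zero product involve at most one generator of a given factor $W_k$, which gives (W1) in both sets of variables. The substitution $(\ep,\ep\delta)$ is injective on monomials, and it preserves and reflects the vanishing of products, which gives (W2). For (A2), a pair of monomials that involves $V\ox V'$ either involves $V'$, or lies in $U\ox V$ and involves $V$. So the conditions defining $A_R(U\br V\ox V')$ are exactly those on the two factors of a concatenation. The conditions defining a fibre are linear.

(ii) Let $R$ be the zero set of $b$. Declare $x,y\in M(U)$ equivalent if $b(x_\mu,x_\nu)=b(y_\mu,y_\nu)$ whenever $\mu\nu\ne0$. The arguments of Observation \ref{obs:positive} and part (i) show that this equivalence relation is a groupoid $G$ in $\w$. An element $x\in M(U\ox V)$ is equivalent to $x^0$ exactly when $x\perp x^+$, so $\Lie(G)=A_R$.

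(iii) Both $(\chi\omega(x))^+$ and $\omega(\chi x)$ equal
\[
\beta(\chi x^0,\xi^+)+\beta(\xi^0,\xi^+)+\tfrac12\beta(\xi^+,\xi^+).
\]

(iv) The term $\beta(\xi^0,\xi^+)$ is defined because $\xi\perp\xi$. Let $\chi'$ be a second substitution and put $\xi'=\chi'(\xi^+)$. Applying $\chi$ and then $\chi'$ gives the second component
\[
(\chi'\chi z)^++\beta(\chi'\xi^0,\xi'^+)+\beta(\xi'^0,\xi'^+).
\]
Applying $\chi'\chi$ gives the same, since $\chi'\chi(x^+)=(\chi'\xi^0+\xi'^0)+\xi'^+$. The substitutions that occur in (A1) have $\xi^0=0$, so (A1) and the claim about fibres hold componentwise. In (A2), the correction term only translates $z$ by a function of $x$, so the comparison map remains bijective.
\end{proof}

Let $\Gamma$ be a finite simple graph, and let $E$ have a basis $e_p$ indexed by its vertices. Let $R_\Gamma$ be the set of $(x,y)$ such that $xy\in\mathrm{Sym}^2E$ is a linear combination of the products $e_pe_q$ along edges, with coefficients summing to zero. This relation is bilinear. For non-zero $x$ and $y$ it says two things: every vertex in the support of $x$ is adjacent to every vertex in the support of $y$, and at least one of $x,y$ has coordinate sum zero.

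\subsection*{Moves in a groupoid}

Let $F$ be a morphism into some $\Lie(G)$, either from $A_R$ (and then put $E_0=E$) or from $B$. In the second case we write $x$ for the path $(x,0)$. We work in $G(W\ox W)$, with variables $\ep_1,\ep_2$ and the corresponding partial sums $+_1,+_2$. These sums satisfy the interchange law, and composition preserves both. Write $(x,y)$ for the object $F(x\ep_1+y\ep_2)$, and $1_{x,y}$ for its identity.

For $a\in E_0$ and $(a,y)\in R$, let $\mH(a,y):(0,y)\to(a,y)$ be the image under $F$ of the path $a\ep_1+y\ep_2$, with parameter $\ep_2$ and path variable $\ep_1$. For $b\in E_0$ and $(x,b)\in R$, let $\mK(x,b):(x,0)\to(x,b)$ be the image of $x\ep_1+b\ep_2$, with the roles of the variables exchanged. Both $\mH$ and $\mK$ are additive for $+_1$ in their first argument and for $+_2$ in their second. Define the \emph{moves}
\begin{align*}
\mh(x,a,y)&=1_{x,y}+_1\mH(a,y):(x,y)\to(x+a,y),\\
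\mk(x,y,b)&=1_{x,y}+_2\mK(x,b):(x,y)\to(x,y+b).
\end{align*}

\begin{lemma}\label{lem:moves}
\begin{enumerate}[(i)]
\item We have $\mh(x,0,y)=1_{x,y}$ and $\mh(x+a,a',y)\,\mh(x,a,y)=\mh(x,a+a',y)$, and likewise for $\mk$.
\item Let $a,b\in E_0$, and let $(a,y)$, $(x,b)$ and $(a,b)$ lie in $R$. Then
\[
\mk(x+a,y,b)\,\mh(x,a,y)=\mh(x,a,y+b)\,\mk(x,y,b)
\]
if and only if $\mK(a,b)\,\mH(a,0)=\mH(a,b)\,\mK(0,b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), the composable pair is the $+_1$-sum of the composable pairs $(1_{x,y},1_{x,y})$, $(1_{a,y},\mH(a,y))$ and $(\mH(a',y),1_{0,y})$. For (ii), interchange shows that $\mk$ is additive for $+_1$ in its first argument. Splitting the composable pairs first by $+_1$ and then by $+_2$ gives
\begin{align*}
\mk(x+a,y,b)\,\mh(x,a,y)&=\mk(x,y,b)+_1\mk(a,y,b)\,\mH(a,y)\\
&=\mk(x,y,b)+_1\big(\mH(a,y)+_2\mK(a,b)\,\mH(a,0)\big),\\
\mh(x,a,y+b)\,\mk(x,y,b)&=\mk(x,y,b)+_1\mH(a,y+b)\,\mk(0,y,b)\\
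&=\mk(x,y,b)+_1\big(\mH(a,y)+_2\mH(a,b)\,\mK(0,b)\big).
\end{align*}
The common terms can be cancelled by adding $\mk(-x,y,b)$ and then $\mH(a,-y)$.
\end{proof}

\subsection*{The cycle}

Let $n\ge6$ be even, and let $R_n$ be the relation of the cycle with vertex set $\Z/n$. Up to order and scalars, its pairs of non-zero vectors are
\[
r_i=(e_i,\ e_{i+1}-e_{i-1}),\qquad i\in\Z/n.
\]
The $2n$ lines involved are distinct. So deleting the non-zero multiples of $r_0$ and of its transpose leaves an orthogonality relation $R'_n$.

Let $R$ be $R_n$ or $R'_n$, and let $F:A_R\to\Lie(G)$ be a morphism. The pairs $r_1,\dots,r_{n-1}$ give a chain of moves
\[
(e_0,e_1)\to(e_2,e_1)\to(e_2,e_3)\to\dots\to(e_{n-2},e_{n-1})\to(e_0,e_{n-1}).
\]
Let $g$ be its composite. At $\ep_2=0$ the moves $\mk$ become identities, and the moves $\mh$ compose to an identity by Lemma \ref{lem:moves}(i). Therefore
\[
c(F)=g+_21_{e_0,-e_1}
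\]
lies in $\Lie(G)(W\br W)$, with parameter $\ep_1$ and path variable $\ep_2$. Its target is the image under $F$ of
\[
\lambda=e_0\ep_1+(e_{n-1}-e_1)\ep_2.
\]
The element $c(F)$ is built from $F$ by sums and composition, so it is natural in $G$.

\begin{proof}[Proof of Theorem \ref{thm:B}(i) and (ii)]
(i) Take $A=A_{R'_n}$. Its unit is injective, because the inclusion $A\to\Lie(\Pair\,M)$ factors through it. Suppose $F:A\to\Lie(G)$ is an isomorphism. Then $c(F)=F\gamma$ for some $\gamma\in A(W\br W)$, and comparing targets gives $\gamma=\lambda$. But $\lambda\notin A(W\br W)$, since $r_0\notin R'_n$.

(ii) Take $A=A_{R_n}$, which is integrable by Proposition \ref{prop:AR}(ii). Let $\beta$ be the symmetric pairing with $\beta(r_0)=1$ and $\beta(r_i)=0$ for $i\ne0$, and let $\omega:A\to\Lie(\Ga)$ be the associated morphism. Every move in the chain is trivial for $\omega$, so $c(\omega)=0$. On the other hand, $\omega(\lambda)=-\ep_1\ep_2$.

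Suppose $c(\eta_A)=\eta_A\gamma$. The functor $|A|\to\Pair\,M$ induced by the inclusion shows that $\gamma=\lambda$. The functor $|A|\to\Ga$ induced by $\omega$ then gives $\omega(\lambda)=c(\omega)$, a contradiction.
\end{proof}

We regard an involution algebroid as a first-order structure with a sort for each $A(U\br V)$ and a function symbol for each substitution.

\begin{proposition}\label{prop:ultra}
A non-principal ultraproduct of the non-integrable algebroids $A_{R'_n}$ is integrable. Hence no first-order sentence characterizes the integrable algebroids. No first-order sentence about the pair $(E,R)$ even characterizes the integrable algebroids of the form $A_R$.
\end{proposition}
\begin{proof}
Let $(E,R)$ be the ultraproduct of the pairs $(E_n,R'_n)$. Each $A_R(U\br V)$ is cut out of a finite power of $E$ by finitely many conditions, so $A_R$ is the ultraproduct of the $A_{R'_n}$. We show that $R$ is the zero set of the product map from $E\x E$ to the quotient of $\mathrm{Sym}^2E$ by the span of $\{x'y':(x',y')\in R\}$.

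Suppose $xy=\sum_{j=1}^mx_jy_j$ with $(x_j,y_j)\in R$. The same equation then holds in $\mathrm{Sym}^2E_n$, with all $(x_j,y_j)\in R'_n$, for almost all $n$. For these $n$ we have $(x,y)\in R_n$. Up to a scalar, the only linear relation among the $n$ products $e_i(e_{i+1}-e_{i-1})$ is that their sum vanishes. So if $m<n-1$, then $xy$ is not a non-zero multiple of the product with $i=0$, and $(x,y)\in R'_n$. Thus $(x,y)\in R$.

Therefore $R$ is bilinear, and $A_R$ is integrable by Proposition \ref{prop:AR}(ii). The remaining claims follow from \L o\'s's theorem.
\end{proof}

\subsection*{The cube}

Now let $\Gamma$ be the graph of the three-dimensional cube, with its vertices divided into even and odd ones. Let $R=R_\Gamma$, and let $E_0$ consist of the vectors with coordinate sum zero. Up to order and scalars, the pairs of non-zero vectors in $R\cap(E_0\x E_0)$ are
\[
(a,b)=(e_{p'}-e_p,\ e_{q'}-e_q),
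\]
where $p,p'$ are the even vertices and $q,q'$ the odd vertices of a face. A diagonal determines its face, so a pairing may be prescribed freely on these pairs and their transposes. Choose one face, with pair $(a_0,b_0)$. Put $\beta(a_0,b_0)=1$, and let $\beta$ vanish on the transpose of this pair and on the other faces. Let $B$ be the algebroid of Proposition \ref{prop:AR}(iv).

\begin{proof}[Proof of Theorem \ref{thm:B}, concluded]
Let $F:B\to\Lie(G)$ be any morphism. For a face with pair $(a,b)$, the concatenation of the paths $a\ep_1$ and $a\ep_1+b\ep_2$ in $B$ is $(a\ep_1+b\ep_2,\,-\beta(a,b)\ep_1\ep_2)$. This follows by applying the substitution that turns $\ep_1$ into a parameter. Hence, by \eqref{eq:lie} and symmetry,
\begin{equation}\label{eq:faces}
\begin{aligned}
\mK(a,b)\,\mH(a,0)&=F\big(a\ep_1+b\ep_2,\ -\beta(a,b)\ep_1\ep_2\big),\\
\mH(a,b)\,\mK(0,b)&=F\big(a\ep_1+b\ep_2,\ -\beta(b,a)\ep_1\ep_2\big).
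\end{aligned}
\end{equation}

To each edge of the cube, with even end $p$ and odd end $q$, assign the object $(e_p,e_q)$. Two edges with a common vertex are joined by a move, and opposite moves are inverse. This gives a diagram in $G(W\ox W)$ on the edges of the cuboctahedron. Its eight triangles commute by Lemma \ref{lem:moves}(i). Five of its six squares commute by Lemma \ref{lem:moves}(ii) and \eqref{eq:faces}. These thirteen faces form a disc, so the last square commutes too. By Lemma \ref{lem:moves}(ii) and \eqref{eq:faces} again,
\[
F(a_0\ep_1+b_0\ep_2,\ -\ep_1\ep_2)=F(a_0\ep_1+b_0\ep_2,\ 0).
\]
So no morphism $F$ is injective, and in particular $\eta_B$ is not. This proves (iii).

A left adjoint is faithful only if its unit is monic, and full only if its unit is a split epimorphism. Limits of algebroids are computed pointwise, so monomorphisms are injective. Thus (ii) and (iii) show that the realization is neither full nor faithful. The last assertion of the theorem is Proposition \ref{prop:ultra}.
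\end{proof}

\section{Conclusions and future work}

\paragraph{The range of the correspondence}
Over a base with negatives, Theorem \ref{thm:A} decides exactly which submersive algebroids are recovered from their realization. The integration is formal, and says nothing about the existence of a Lie groupoid. Submersivity is sufficient in the presence of negatives, but it is not necessary.

\begin{example}
For any Weil space $M$, the tangent algebroid $TM=\Lie(\Pair\,M)$ has invertible unit. Indeed, let $F:TM\to\Lie(G)$ be a morphism. Each $x\in M(U)$ is a path in $TM(\N\br U)$, so it gives an arrow $Fx\in G(U)$. By \eqref{eq:lie}, the assignment $(x,y)\mapsto(Fy)(Fx)^{-1}$, defined when $x(0)=y(0)$, is the unique functor $\widehat{\Pair\,M}\to G$ inducing $F$. So $|TM|=\widehat{\Pair\,M}$, whose algebroid is $TM$.
\end{example}

We do not have a criterion for invertibility of the unit that covers all involution algebroids. Theorem \ref{thm:B} shows that any such criterion differs from integrability, and that integrability cannot be captured by finitely many first-order axioms.

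\paragraph{Other categories of Weil algebras}
The counterexamples depend on Observation \ref{obs:positive}, and so on the fact that the morphisms of $\wone$ have coefficients in $\N$. It would be interesting to know what happens without submersivity for microlinear spaces over all Weil algebras on a field.

\begin{thebibliography}{99}

\bibitem[Aintablian and Blohmann(2025)]{AB}
L.~Aintablian and C.~Blohmann. Differentiable groupoid objects and their abstract Lie algebroids. \emph{Appl. Categ. Structures} 33, Paper No.~33, 2025.

\bibitem[Almeida and Molino(1985)]{AM}
R.~Almeida and P.~Molino. Suites d'Atiyah et feuilletages transversalement complets. \emph{C. R. Acad. Sci. Paris} 300:13--15, 1985.

\bibitem[Bertram(2008)]{Bertram}
W.~Bertram. Differential geometry, Lie groups and symmetric spaces over general base fields and rings. \emph{Mem. Amer. Math. Soc.} 192(900), 2008.

\bibitem[Bienvenu et~al.(2018)]{BGM}
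P.-Y. Bienvenu, D.~Gonz\'alez-S\'anchez and \'A.~D. Mart\'inez. A note on the bilinear Bogolyubov theorem: transverse and bilinear sets. arXiv:1811.09853, 2018.

\bibitem[Burke(2016)]{Burke}
M.~Burke. A synthetic version of Lie's second theorem. arXiv:1605.06378, 2016.

\bibitem[Burke and MacAdam(2019)]{BM}
M.~Burke and B.~MacAdam. Involution algebroids: a generalisation of Lie algebroids for tangent categories. arXiv:1904.06594, 2019.

\bibitem[Cattaneo and Felder(2001)]{CaF}
A.~S. Cattaneo and G.~Felder. Poisson sigma models and symplectic groupoids. In \emph{Quantization of Singular Symplectic Quotients}, Progr. Math. 198, pages 61--93. Birkh\"auser, 2001.

\bibitem[Cockett and Cruttwell(2014)]{CC}
J.~R.~B. Cockett and G.~S.~H. Cruttwell. Differential structure, tangent structure, and SDG. \emph{Appl. Categ. Structures} 22:331--417, 2014.

\bibitem[Crainic and Fernandes(2003)]{CF}
M.~Crainic and R.~L. Fernandes. Integrability of Lie brackets. \emph{Ann. of Math.} 157:575--620, 2003.

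\bibitem[Didry(2007)]{Didry}
M.~Didry. Construction of groups associated to Lie- and to Leibniz-algebras. \emph{J. Lie Theory} 17:399--426, 2007.

\bibitem[Garner(2018)]{Garner}
R.~Garner. An embedding theorem for tangent categories. \emph{Adv. Math.} 323:668--687, 2018.

\bibitem[Kapranov(2007)]{Kapranov}
M.~Kapranov. Free Lie algebroids and the space of paths. \emph{Selecta Math.} 13:277--319, 2007.

\bibitem[Lanfranchi(2026)]{Lanfranchi}
M.~Lanfranchi. The Lie group-Lie algebra correspondence in tangent categories. arXiv:2609.03449, 2026.

\bibitem[Leung(2017)]{Leung}
P.~Leung. Classifying tangent structures using Weil algebras. \emph{Theory Appl. Categ.} 32:286--337, 2017.

\bibitem[MacAdam(2023)]{MacAdam}
B.~MacAdam. \emph{The functorial semantics of Lie theory}. PhD thesis, University of Calgary. arXiv:2301.00305, 2023.

\bibitem[Mal'cev(1940)]{Malcev}
A.~I. Mal'cev. On the embedding of associative systems in groups, II. \emph{Mat. Sbornik} 8(50):251--264, 1940.

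\bibitem[Nishimura(2013)]{Nishimura}
H.~Nishimura. From Lie algebras to Lie groups within synthetic differential geometry: Weil sprouts of Lie's third fundamental theorem. arXiv:1307.5520, 2013.

\bibitem[Rosick\'y(1984)]{Rosicky}
J.~Rosick\'y. Abstract tangent functors. \emph{Diagrammes} 12:JR1--JR11, 1984.

\bibitem[\v{S}evera(2005)]{Severa}
P.~\v{S}evera. Some title containing the words ``homotopy'' and ``symplectic'', e.g.\ this one. \emph{Travaux Math\'ematiques} 16:121--137, 2005.

\bibitem[Shaltut(2026)]{Shaltut}
A.~G. Shaltut. Local integration of Banach-Lie algebroids. arXiv:2612.04748, 2026.

\end{thebibliography}

\end{document}
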